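\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf Inhomogeneous monodromy and the rigidity of tree amplitudes\\
in $\mathcal{N}=4$ super-Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which tree amplitudes of $\mathcal{N}=4$ super Yang-Mills theory
can be deformed by spectral parameters within Yangian symmetry and with definite
helicities. Apart from the MHV and anti-MHV amplitudes, only the six-point NMHV
amplitude can, and it has exactly four independent directions of deformation.
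All other tree amplitudes are rigid. No ansatz is made for the deformation,
so the result covers every closed contour of the deformed Grassmannian integral.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The superconformal and the dual superconformal \cite{DHKS} symmetries of tree
amplitudes in $\mathcal{N}=4$ super Yang-Mills theory generate a Yangian \cite{DHP}.
Chicherin, Derkachov and Kirschner \cite{CDK} expressed this as an eigenvalue
relation for the monodromy matrix of a spin chain,
\be\label{eigen}
\mathrm{L}_1(u+v_1)\cdots\mathrm{L}_n(u+v_n)\,\A=C(u)\,\A ,
\ee
see also \cite{FKKS}. They proved that every tree amplitude solves the homogeneous
relation, $v_1=\dots=v_n$. With Yang-Baxter $\mathrm{R}$-operators they also built
solutions of the inhomogeneous one, in which the helicities are shifted off their
physical values. Such deformations had been introduced in \cite{FLMPS}, partly in
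the hope of regularizing loop amplitudes. The $\mathrm{R}$-operator construction
was extended to all on-shell diagrams in \cite{KLS,BLR}.

Thus each BCFW term has a deformation with $n-1$ essential parameters.
For the complete amplitude the matter is less simple, because beyond the MHV level
different terms tie the helicities to the $v_i$ in different ways.
Beisert, Broedel and Rosso \cite{BBR} found that, except at low multiplicity, this
prevents a term by term deformation. They pointed out that a sum might still be
invariant although its terms are not. Ferro, {\L}ukowski and Staudacher \cite{FLS}
and Bargheer, Huang, Loebbert and Yamazaki \cite{BHLY} then proposed to give up the
BCFW decomposition and to define the deformed amplitude by a deformed Grassmannian
integral. Its integrand has branch cuts, and finding the contour was left open.
The unitary contour of Kanning and Staudacher \cite{KS} gives, in the examples they
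computed, invariants which differ from the physical amplitudes.

In this paper we decide for all multiplicities and all helicity sectors whether the
complete amplitude can be deformed. Our result is the following.
\emph{For $n\ge7$, a tree amplitude which is neither MHV nor anti-MHV is not a limit of
Yangian invariants of definite helicities with unequal spectral parameters or with
unphysical helicities. The six-point NMHV amplitude can be deformed exactly in the
directions $v_1+v_3+v_5=v_2+v_4+v_6$.}
The precise formulation is in Sect.~\ref{sec-stat}. The invariants need only be
holomorphic near one generic kinematic point. They are not assumed to come from
on-shell diagrams, $\mathrm{R}$-operators or Grassmannian integrals.

The proof rests on an identity without derivatives. A suitable combination of the
symmetry conditions is a linear relation among the Grassmann components of an
invariant, with coefficients linear in the differences of the spectral parameters.
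It is empty for the homogeneous chain. However, it can be divided by the size of the
deformation and then passes to the limit, where it is a condition on the undeformed
amplitude. We evaluate this condition by factorization.

The paper is organized as follows. In Sect.~\ref{sec-mon} we state the symmetry
condition and the result. In Sect.~\ref{sec-MT} we transfer the deformed symmetry
condition to momentum twistors. The algebraic identity is derived in
Sect.~\ref{sec-id} and evaluated on tree amplitudes in Sect.~\ref{sec-tree}.
In Sect.~\ref{sec-rig} we solve the resulting constraints, and in Sect.~\ref{sec-six}
we give the six-point deformation.

\section{Inhomogeneous monodromy and Yangian symmetry}\label{sec-mon}

We use the conventions of \cite{CDK}. Each site carries $4|4$ canonical pairs,
$\{x_a,p_b]=-\delta_{ab}$, and $\mathrm{L}(u)=u+\mathbf{x}\otimes\mathbf{p}$.
The monodromy in (\ref{eigen}) equals $\prod_i(u+v_i)\,(1+u^{-1}J^0+u^{-2}J^1+\dots)$ with
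\be\label{J}
J^0_{ab}=\sum_i x_{ia}p_{ib},\qquad
J^1_{ab}=\sum_{i<j}x_{ia}(\mathbf{p}_i\cdot\mathbf{x}_j)p_{jb}-\sum_i v_i\,x_{ia}p_{ib}.
\ee
Site labels are understood modulo $n$.

\subsection{Spinor helicity variables and the main statement}\label{sec-stat}

For amplitudes one takes $\mathbf{x}=(\la,\dd_{\tilde\la},\dd_\eta)$ and
$\mathbf{p}=(\dd_\la,-\tilde\la,-\eta)$. Let $\mathcal{U}$ be a small neighbourhood of
a generic point of the complex variety $\sum\la_i\tilde\la_i=0$. We consider
$\A=\delta^4(\sum\la_i\tilde\la_i)\,\Phi$, where $\Phi$ is a polynomial in the $\eta_i^A$
with coefficients holomorphic on $\mathcal{U}$. We call $\A$ a \emph{Yangian invariant}
of degree $K$ with parameters $v_i,h_i\in\mathbb{C}$ if
\be\label{inv0}
J^0_{ab}\,\A=(K-n)\,\delta_{ab}\,\A,\qquad (\mathbf{p}_i\cdot\mathbf{x}_i)\,\A=h_i\,\A ,
\ee
and if for some function $\A'$
\be\label{inv1}
J^1_{ab}\,\A=\delta_{ab}\,\A' .
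\ee
Then $\A$ has Grassmann degree $4K$, particle $i$ has superhelicity $1-h_i/2$, and
$\sum h_i=0$ by the supertrace of the first relation. Since $J^1$ transforms in the
adjoint representation and commutes with the Casimir operators, $\A'$ obeys (\ref{inv0}) too.

An eigenfunction (\ref{eigen}) with definite helicities satisfies these conditions with
$\A'\propto\A$. We do not require this proportionality, which is the bonus symmetry of
\cite{BS}. Our conditions are the invariance under the Yangian of $su(2,2|4)$ used in
\cite{BBR,FLS,BHLY}. The antisymmetrized level-one generators of those papers differ from
$J^1$ by a polynomial in $J^0$, and up to normalization their evaluation parameters are $v_i+h_i/2$.

The $\mathrm{N}^{K-2}$MHV tree amplitude $\A_{n,K}$ is an invariant with $v_i=h_i=0$.
For $K=2$ and $K=n-2$ it is a single on-shell diagram and has the known deformation with
arbitrary $v_i$. The statement to be proved covers all other cases.

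\medskip\noindent{\bf Theorem.} {\it Let $3\le K\le n-3$. Let $\A_\nu$, $\nu=1,2,\dots$, be
Yangian invariants of degree $K$ with parameters $v^\nu_i,h^\nu_i$, such that
$\A_\nu\to\A_{n,K}$ in the sense of pointwise convergence of $\Phi_\nu$ on $\mathcal{U}$.
\begin{itemize}
\item[(i)] If $n\ge7$, then $v_1^\nu=\dots=v_n^\nu$ and $h^\nu_1=\dots=h^\nu_n=0$ for all large $\nu$.
\item[(ii)] If $n=6$, then $h_i^\nu=v^\nu_{i+3}-v^\nu_i$ for all large $\nu$, and
$\sum_i(-1)^iv_i^\nu=o\bigl(\max_{i,j}|v_i^\nu-v_j^\nu|\bigr)$.
\item[(iii)] Conversely, for $n=6$ there is a family of Yangian invariants, holomorphic in $v$
on the whole hyperplane $\sum_i(-1)^iv_i=0$, which equals $\A_{6,3}$ at $v=0$.
\end{itemize}}
\noindent The parameters are not assumed to converge or to be bounded.

\subsection{Cyclicity, reflection and parity}

We also need the twistor realization $\mathbf{x}=(Z,\chi)$, $\mathbf{p}=(\dd_Z,-\dd_\chi)$.
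In it we denote the spectral parameters by $u_i$ and the Casimir eigenvalues by $c_i$.
We fix one flavour $A$. In operators, $\chi_i$ and $\eta_i$ mean $\chi^A_i$ and $\eta_i^A$. Put
\be\label{H}
\psi_i=\frac{\dd}{\dd\chi_i^A},\qquad E_{ji}=\mathbf{p}_i\cdot\mathbf{x}_j,\qquad
H=-J^1_{AA}=\sum_{i<j}\chi_iE_{ji}\psi_j-\sum_iu_i\chi_i\psi_i .
\ee
Let $H^{(t)}$ be the same operator for the site ordering $t+1,\dots,n,1,\dots,t$.
If $J^0_{ab}F=-k\delta_{ab}F$ and $E_{ii}F=c_iF$, then
\be\label{cyc}
H^{(t)}F=(H+c_1+\dots+c_t)\,F .
\ee
This is the level-one form of the cyclicity relation of \cite{CDK}. To check it, write
$H^{(1)}-H=\sum_i\chi_iE_{1i}\psi_1-\sum_j\chi_1E_{j1}\psi_j$, with sums over all sites.
The level-zero relations give
\[
\sum_jE_{j1}\psi_jF=-\sum_cp_{1c}J^0_{cA}F=-k\psi_1F,\qquad
\sum_i\chi_iE_{1i}F=\sum_cx_{1c}J^0_{Ac}F=-k\chi_1F .
\]
With $E_{1i}\psi_1=\psi_1E_{1i}-\psi_i$, the first sum acts on $F$ as $c_1-k\chi_1\psi_1$ and the
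second as $-k\chi_1\psi_1$. Iteration gives (\ref{cyc}). Only the canonical commutation
relations were used, so the result holds in spinor helicity variables as well.

In those variables put $y_i=(\tilde\la_i,\eta_i^1,\dots,\eta^4_i)$ and
$B_{ij}=y_i\cdot\dd_{y_j}-\la_j\cdot\dd_{\la_i}$. On functions of degree $K$ in each flavour,
\[
-J^1_{AA}=\sum_{i<j}\eta_jB_{ij}\dd_{\eta_i}+\sum_iv_i\eta_i\dd_{\eta_i}+\text{const},
\]
because the terms quartic in the flavour $A$ add up to a constant. Two operations bring this,
up to a constant, to the form
\be\label{G}
G=\sum_{i<j}\eta_iB_{ji}\dd_{\eta_j}-\sum_iw_i\,\eta_i\dd_{\eta_i}.
\ee
The \emph{reflection} $i\to n+1-i$ gives $w_i=-v_{n+1-i}$ and preserves $K$.
\emph{Parity}, which is $\la\leftrightarrow\tilde\la$ combined with the Fourier transformation
$\eta\leftrightarrow\dd_\eta$, sends $B_{ij}$ to $-B_{ji}$. It gives $w_i=v_i$ and preserves
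(\ref{inv0}) with $K\to n-K$, $h_i\to-h_i$. Both operations map tree amplitudes to tree
amplitudes up to a sign \cite{ACK}.

After either operation, and a change of sign of $\A'$, we have two solutions $\A,\A'$ of
(\ref{inv0}) with
\be\label{GA}
G\,\A=\A'+\text{const}\cdot\A\qquad\text{for every cyclic ordering of the sites.}
\ee
Only the constant depends on the ordering. From now on $K$ and $h_i$ refer to the transformed
function, and $k=K-2$.

\section{The symmetry condition in super momentum twistor variables}\label{sec-MT}

For the homogeneous chain the Yangians in the two sets of variables are equivalent
\cite{DHP,DF1}. In the deformed case this was established in \cite{FLS,BHLY} for Grassmannian
integrals, and the general question was raised in \cite{BHLY}. We derive the part that we need
for an arbitrary invariant.

Introduce dual coordinates and momentum twistors \cite{Hod,MS} by
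\be
X_{i+1}-X_i=\la_i\otimes y_i,\qquad m_i=(\mu_i,\chi_i^1,\dots,\chi^4_i)=\ang{\la_iX_i},
\qquad Z_i=(\la_i,\mu_i).
\ee
Let $\Theta_i$ be the flavour $A$ component of $X_i$, so that
$\chi_i=\ang{i\,\Theta_i}=\ang{i\,\Theta_{i+1}}$. By (\ref{inv0}) the delta function of the
total supercharge $q$ factors out, and we define $M$ by
\be\label{defM}
\A=\delta^4(p)\,\delta^8(q)\,\rho\,M,\qquad
\rho=\prod_i\ang{i-1\;i}^{\beta_i-1},\qquad \beta_i=h_i+w_{i-1}-w_i .
\ee
In the same way $\A'$ defines $M'$. Both are functions of $(\la_i,m_i)$ invariant under the
translations $m_i\to m_i+\ang{\la_iX}$. Put
\be\label{uc}
u_i=w_{i-1},\qquad c_i=h_i-\beta_i-\beta_{i+1}=w_{i+1}-w_{i-1}-h_{i+1}.
\ee

For an ordered set $I$ of $k$ sites, $M_I$ denotes the coefficient of $\prod_{i\in I}\chi^A_i$
in $M$. The set $I[i\to j]$ has $j$ in the place of $i$, and $u(I)=\sum_{i\in I}u_i$.
Let $E'_{ji}=E_{ji}-\chi_j\psi_i$ be the part of $E_{ji}$ without the flavour $A$.
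We shall show that, after adding a constant multiple of $M$ to $M'$,
\be\label{comp}
\sum_{\substack{i\in I,\ j\notin I\\ i\prec j}}E'_{ji}\,M_{I[i\to j]}
=M'_I+\bigl(u(I)+c_1+\dots+c_t\bigr)M_I .
\ee
Here $\prec$ is the ordering $t+1,\dots,n,1,\dots,t$ with arbitrary $t$, and $I$ is any set whose
complement contains two cyclically neighbouring sites. The connection with (\ref{H}) is that
$\sum_{i<j}\chi_i\chi_j\psi_i\psi_j=-\binom k2$ in degree $k$, whence
\be\label{Hcomp}
(H^{(t)}M)_I=\text{l.h.s. of (\ref{comp})}-\Bigl(u(I)+\tbinom k2\Bigr)M_I .
\ee

\subsection{Generators common to both representations}

The algebra $g\ell(2|4)$ acts in the same way on the $y_i$ and on the $m_i$, and
$\delta^4(p)\delta^8(q)$ accounts for two of the $K$ units of its weight. Lorentz invariance
in $\la$ is inherited directly. At fixed $y$ the functions $\A$, $\delta^4(p)\delta^8(q)$ and
$\rho$ have degrees $2K-2n$, $4$ and $-2n$ in $\la$, so $M$ has degree $2k$. Since $m$ is
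quadratic in $\la$ and $M$ has degree $2k$ in $m$, its degree in $\la$ at fixed $m$ is $-2k$.
Finally, $E_{ii}=\la_i\cdot\dd_{\la_i}-y_i\cdot\dd_{y_i}$ acts on $\A$ as $h_i-2$.
Therefore, in the twistor realization,
\be\label{dual0}
J^0_{ab}M=-k\,\delta_{ab}M,\qquad E_{ii}M=c_iM
\ee
for all generators except possibly those of the block $\sum_i m_i\otimes\dd_{\la_i}$.
The same holds for $M'$. In particular both functions are $SL(4)$ invariant in the flavours
and are annihilated by $\sum_iZ_i\psi_i$.

\subsection{The level-one generator}

Put $X_1=0$ and $\la_{n+1}=\la_1$. Without imposing momentum conservation, we use
$m_b=\sum_{j<b}\ang{bj}y_j$, $b=2,\dots,n+1$, as coordinates instead of the $y_j$.
In these coordinates
\[
\dd_{\eta_j}=\sum_{b>j}\ang{bj}\psi_b,\qquad
\sum_{i<j}\eta_iB_{ji}=\sum_{a\le j}\chi_a\,y_j\cdot\dd_{m_a}-D_j(\Theta_j),\qquad
D_j(\zeta)=\zeta\cdot\dd_{\la_j}+\ang{\zeta X_j}\cdot\dd_{m_j},
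\]
where $j$ is fixed in the second formula. We have $D_j(\la_j)=E_{jj}$, and the Schouten identity reads
$\ang{bj}\Theta_j=\ang{b\,\Theta_j}\la_j-\chi_j\la_b$. Hence
\[
-D_j(\Theta_j)\circ\ang{bj}=\chi_jD_j(\la_b)-\ang{b\,\Theta_j}(E_{jj}+1).
\]
Together with $\sum_{a\le j<b}\ang{bj}y_j=m_b-\ang{\la_bX_a}$ this gives
\[
\sum_{i<j}\eta_iB_{ji}\dd_{\eta_j}
=\sum_{2\le a<b\le n+1}\bigl[\chi_aE_{ba}-\ang{b\,\Theta_a}(E_{aa}+1)\bigr]\psi_b .
\]
For the local term of $G$, summation by parts gives
\[
\sum_jw_j\eta_j\dd_{\eta_j}
=\sum_{b=2}^{n+1}\Bigl[w_{b-1}\chi_b+\sum_{2\le a<b}(w_{a-1}-w_a)\ang{b\,\Theta_a}\Bigr]\psi_b .
\]
Since $E_{aa}\A=(h_a-2)\A$, we obtain
\be\label{Gm}
G\,\A=\Bigl(\sum_{2\le a<b\le n+1}\bigl[\chi_aE_{ba}-(\beta_a-1)\ang{b\,\Theta_a}\bigr]\psi_b
-\sum_{b=2}^{n+1}u_b\chi_b\psi_b\Bigr)\A .
\ee
The factor $\rho$ removes the terms with $\Theta_a$. Indeed, for $2\le a<b$
\[
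\sum_{2\le a'<b}\chi_{a'}E_{ba'}\log\ang{a-1\;a}
=\frac{\chi_{a-1}\ang{ba}+\chi_a\ang{a-1\;b}}{\ang{a-1\;a}}=\ang{b\,\Theta_a},
\]
while for $b\le a\le n+1$ the left side vanishes. In particular any power of $\ang{n1}$
commutes with the operator in (\ref{Gm}).

Up to such a power, $\delta^4(p)\delta^8(q)$ equals
$\delta^\circ=\delta^{2|4}(m_n)\,\delta^{2|4}(m_{n+1})$. Let $M^\circ$ be the restriction of $M$
to $m_1=m_n=0$. Then (\ref{GA}) becomes
\be\label{slice}
\Bigl(\sum_{2\le a<b\le n+1}E'_{ba}\chi_a\psi_b-\sum_{b=2}^{n+1}u_b\chi_b\psi_b\Bigr)
\delta^\circ M^\circ=\delta^\circ\bigl(M'^{\circ}+\text{const}\cdot M^\circ\bigr).
\ee
The term $a=n$ vanishes, because $\delta^\circ$ contains $\chi_n$. The other terms with $b=n$ or
$b=n+1$ are the only ones in which the factor $\chi_b$ is missing, so they cancel separately:
\[
\sum_{a=2}^{n-1}\chi_a\,\la_b\cdot\dd_{\la_a}M^\circ=0,\qquad b=n,\ n+1 .
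\]
Thus $SM$ vanishes at $m_1=m_n=0$, where $S=\sum_a\chi_a\dd_{\la_a}$. The brackets of $S$ with the
translations annihilate $M$ by the relations (\ref{dual0}) already proved. Hence $SM$ is translation
invariant and vanishes everywhere. Brackets of $S$ with $g\ell(2|4)$ give the rest of the missing
block. So $M$ obeys all of (\ref{dual0}), and (\ref{cyc}) applies to it.

The remaining terms of (\ref{slice}) have $b\le n-1$. By (\ref{Hcomp}) they say that
$(H^{(n-1)}M-M'-\text{const}\cdot M)_I=0$ for $I\subset\{2,\dots,n-1\}$. This holds first at
$m_1=m_n=0$ and then everywhere, since $E'_{ji}$ commutes with the translations of $\mu$ and of the
other three flavours. We repeat the argument for each cyclic ordering and use (\ref{cyc}).
It gives constants $\kappa_t$ with
\[
(HM-M'-\kappa_tM)_I=0\qquad\text{if } t,\,t+1\notin I .
\]
Because $\sum_iZ_i\psi_iM=0$, the variables $\chi_t,\chi_{t+1},\chi_{t+2}$ can be shifted to zero
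without changing $M$. A nonzero $M$ therefore has a component $M_I\ne0$ with $t,t+1,t+2\notin I$,
and so $\kappa_t=\kappa_{t+1}$. Now (\ref{comp}) follows from (\ref{cyc}) and (\ref{Hcomp}).

\section{An algebraic identity for Yangian invariants}\label{sec-id}

From here on $1\le k\le n-5$. We first introduce a notation for components. The $SL(4)$ invariant
polynomials of degree $4k$ in the $\chi^B_i$ form an irreducible $GL(n)$ module \cite{Howe}.
They are therefore spanned by the functions $\delta^{0|4k}(C\chi)$, where $C$ is a constant
$k\times n$ matrix with columns $C_i$ and maximal minors $\Delta_I$.
Writing $M=\sum_Cf_C(Z)\,\delta^{0|4k}(C\chi)$ as a finite sum, we put
\be
\av{F}_M=\sum_Cf_C(Z)\,F(C,Z)
\ee
for any $F$ which is a quartic form in the minors. This does not depend on the decomposition:
$\av{\Delta_{I_1}\Delta_{I_2}\Delta_{I_3}\Delta_{I_4}}_M$ is the coefficient of
$\chi^1_{I_1}\chi^2_{I_2}\chi^3_{I_3}\chi^4_{I_4}$ in $M$. No integral representation is implied.

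Let $I_t=(t-k+1,\dots,t)$ and $\Gamma_t=(t-k+2,\dots,t)$ be the intervals of $k$ and $k-1$ sites
ending at $t$. We need (\ref{comp}) only for $I=(l,\Gamma_t)$. The complement of such a set consists
of $n-k\ge5$ sites in at most two arcs, so it contains two neighbours.

\subsection{Consecutive minors}

For $I=I_t$ the left side of (\ref{comp}) is empty. Thus
\[
M'_{I_t}=-\sigma_tM_{I_t},\qquad \sigma_t=u(I_t)+c_1+\dots+c_t .
\]
We call $M$ \emph{nondegenerate} if for every $t$ there is a quadratic form $F$ with
$\av{\Delta_{I_{t-1}}\Delta_{I_t}F}_M\not\equiv0$. Computing the same component of $M'$ in two
ways, we then get $\sigma_{t-1}=\sigma_t=\sigma$, that is
\be\label{top}
c_t=u_{t-k}-u_t .
\ee
This is the relation known for the top cell \cite{BBR,FLS,BHLY}. Moreover $M''=M'+\sigma M$ satisfies
\be\label{Mpp}
\av{\Delta_{I_t}F}_{M''}=0\qquad\text{for all $t$ and all cubic $F$.}
\ee

\subsection{Elimination of the derivatives}

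Choose $t_1<t_2<t_3<t_4=n$ such that $j_r=t_r-k+1\ge3$. For $1\le l<j_1$ and $r=1,\dots,4$ define
\be\label{eY}
e_r=\Delta_{(l,\Gamma_{t_r})},\qquad
Y_r=\sum_{s=l+1}^{t_r}\Delta_{(s,\Gamma_{t_r})}\,Z_s,\qquad
\xi_r=\sum_{s=l+1}^{t_r}\Delta_{(s,\Gamma_{t_r})}\;C_l\cdot\frac{\dd}{\dd C_s}.
\ee
The terms with $s>j_r$ vanish. Let
\be
W_l=\det(Y_1,Y_2,Y_3,Y_4),\qquad F_r=W_l\big|_{Y_r\to Z_l},\qquad V_{l,r}=e_rF_r .
\ee
We claim that every nondegenerate $M$ obeys
\be\label{id}
\boxed{\ \sum_{l=2}^{j_1-1}\Bigl[(u_{l-k}-u_l)\,\av{W_l}_M
+\sum_{r=1}^4(u_{j_r}-u_l)\,\av{V_{l,r}}_M\Bigr]=0\ }
\ee
as well as all cyclic shifts of this relation.

Take $t=t_r$ and $I=(l,\Gamma_{t_r})$ in (\ref{comp}). Only $i=l$ and $l<j\le j_r$ contribute.
On $\delta^{0|4k}(C\chi)$ the fermionic part of $E'_{sl}$ acts as $C_l\cdot\dd/\dd C_s$ on the minors
of the other three flavours; this is the substitution used in \cite{DF1,DF2}. So for any cubic $F$,
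which may depend on $Z$,
\be\label{E1}
\sum_{\alpha=1}^4\av{FY_r^\alpha}_{\dd M/\dd Z_l^\alpha}+\av{\xi_rF}_M
=(u_l-u_{j_r})\av{e_rF}_M+\av{e_rF}_{M''} .
\ee
We put $F=F_r$ and sum over $r$. By Cramer's rule $\sum_rF_rY_r=W_lZ_l$, so the derivatives combine
into $Z_l\cdot\dd_{Z_l}$. Since $W_l$ does not contain the column $C_l$, the first terms add up to
$c_l\av{W_l}_M$.

The second terms cancel. To see this we show that for $r<r'$
\be\label{xiY}
\xi_{r'}Y_r=e_{r'}Y_r=\xi_rY_{r'} .
\ee
The field $\xi_{r'}$ acts on every column occurring in $Y_r$ by the same linear map
$C_s\mapsto\Delta_{(s,\Gamma_{t_{r'}})}C_l$. It therefore multiplies each minor in $Y_r$ by the trace
of this map, which is $e_{r'}$. The field $\xi_r$ does not move the columns in $\Gamma_{t_{r'}}$, so it
sends $\Delta_{(s,\Gamma_{t_{r'}})}$ to $\Delta_{(s,\Gamma_{t_r})}e_{r'}$ for $l<s\le j_r$ and to zero
for $s>j_r$. This proves (\ref{xiY}). It follows that
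\[
\xi_rF_r=(r-1)V_{l,r}-\sum_{r'>r}V_{l,r'},\qquad\text{and hence}\qquad\sum_r\xi_rF_r=0 .
\]

Replacing $l$ by $l-1$ adds $e_rZ_l$ to $Y_r$, so $\sum_rV_{l,r}=W_{l-1}-W_l$. We have obtained
\[
c_l\av{W_l}_M+\sum_r(u_{j_r}-u_l)\av{V_{l,r}}_M=\av{W_{l-1}-W_l}_{M''} .
\]
The sum of the right sides over $l=2,\dots,j_1-1$ is $\av{W_1-W_{j_1-1}}_{M''}$.
For $l=j_1-1$ we have $Y_1=\Delta_{I_{t_1}}Z_{j_1}$. For $l=1$ the relation $\sum_sZ_s\psi_sM''=0$
allows us to replace $Y_4$ by $-\Delta_{(1,\Gamma_n)}Z_1=\pm\Delta_{I_1}Z_1$.
Both boundary terms thus vanish by (\ref{Mpp}). With (\ref{top}) this proves (\ref{id}).

For $k=1$ and $M$ given by a hypergeometric integral, (\ref{id}) is a case of the classical linear
relations among twisted logarithmic forms \cite{AK}. The derivation above shows that, for every $k$,
it follows from the symmetry alone.

\section{Factorization of tree amplitudes}\label{sec-tree}

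Let $P_{n,k}=\A_{n,k+2}/\A_{n,2}$ be the tree amplitude in momentum twistors. We need two choices of the $t_r$,
\be\label{pat}
\begin{aligned}
\text{(a)}\quad&(t_r)=(n-3,\,n-2,\,n-1,\,n),&&1\le k\le n-5,\\
\text{(b)}\quad&(t_r)=(n-4,\,n-3,\,n-1,\,n),&&1\le k\le n-6 .
\end{aligned}
\ee
For both of them we shall prove the following. If constants $g_{l,0},\dots,g_{l,4}$ satisfy
\be\label{rel}
\sum_{l=2}^{j_1-1}\av{g_{l,0}W_l+\sum_rg_{l,r}V_{l,r}}_{P_{n,k}}=0
\ee
identically in $Z$, then
\be\label{alt}
\sum_{l=2}^{j_1-1}\bigl(g_{l,0}+g_{l,1}-g_{l,2}+g_{l,3}-g_{l,4}\bigr)=0 .
\ee
The argument is an induction in $k$.

\subsection{NMHV amplitudes}

In terms of $\mathrm{R}$-invariants \cite{DHKS,MS},
\[
P_{n,1}=\sum_{2\le i,\ i+1<j\le n-1}[1,i,i+1,j,j+1].
\]
The minors are now the entries $C_s$. For $2\le s_1<s_2<s_3<s_4\le n$ the quantity
$\ang{s_1s_2s_3s_4}\av{C_{s_1}C_{s_2}C_{s_3}C_{s_4}}_{P_{n,1}}$ equals $1$ if the four sites are of the form
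$i,i+1,j,j+1$, and $0$ otherwise. This is the Pfaffian of the skew form
$\omega(a,b)=\sum_{s=2}^{n-1}(a_sb_{s+1}-a_{s+1}b_s)$ on the corresponding basis vectors.
By multilinearity,
\[
\av{\det\Bigl(\sum_sa^1_sC_sZ_s,\dots,\sum_sa^4_sC_sZ_s\Bigr)}_{P_{n,1}}
=\mathrm{Pf}\,\bigl\|\omega(a^r,a^{r'})\bigr\|
\]
for any vectors $a^r$ supported on the sites $2,\dots,n$. Let $a^r$ be the indicator of
$\{l+1,\dots,t_r\}$ and $a^0$ that of $\{l\}$. Then $\omega(a^r,a^{r'})=1$ for $0\le r<r'\le4$. Therefore
\be
\av{W_l}_{P_{n,1}}=1,\qquad\av{V_{l,r}}_{P_{n,1}}=(-1)^{r-1},
\ee
and (\ref{rel}) coincides with (\ref{alt}).

\subsection{Lowering the Grassmann degree}

We use the factorization on which the BCFW recursion in momentum twistors is based \cite{AH10}.
The amplitude has a simple pole at $\ang{a\;a+1\;b\;b+1}=0$. Consider on this divisor generic points with
$Z_a+Z_{a+1}=Z_b+Z_{b+1}=Z_*$, and put $\chi_*=\chi_a+\chi_{a+1}$ in every flavour. The residue there is a
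nonzero scalar times
\[
\delta^{0|4}(\chi_a+\chi_{a+1}-\chi_b-\chi_{b+1})
\sum_{k_1+k_2=k-1}P_{k_1}(*,a+1,\dots,b)\;P_{k_2}(1,\dots,a,*,b+1,\dots,n).
\]
We take only $b=a+2$ or $b=a+3$. Then the first factor has three or four legs, so $k_1=0$ and this
factor equals $1$. The arguments of the second factor are generic. We mark by a tilde the quantities
referring to it.

For $k\ge2$ we choose the pole as follows.
\begin{center}
\begin{tabular}{c|c|c}
case & $(a,b)$ & leads to\\ \hline
(a), $k\ge2$ & $(n-3,\,n-1)$ & (a) for $P_{n-1,k-1}$\\
(b), $k\ge3$ & $(n-4,\,n-2)$ & (b) for $P_{n-1,k-1}$\\
(b), $k=2$ & $(n-4,\,n-1)$ & (a) for $P_{n-2,1}$
\end{tabular}
\end{center}
In each case $l<a=t_1$, and each $\Gamma_{t_r}$ meets $\{a,a+1,b,b+1\}$.
To $t=a,\,a+1,\,b$ we assign the sites $\tilde t=a-1,\,a,\,*$ of the shorter chain, and for $t>b$ we put
$\tilde t=t$. After renumbering, the $\tilde t_r$ form the pattern in the last column, with the same value of $j_1$.

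Multiplying $\delta^{0|4(k-1)}(\tilde C\tilde\chi)$ by the delta function of the residue gives
$\delta^{0|4k}(C\chi)$. Regard the columns of $\tilde C$ as vectors in a hyperplane of $\mathbb{C}^k$, and let $f$
be the complementary basis vector. Then
\[
C_a=\tilde C_a+\tilde C_*+f,\qquad C_{a+1}=\tilde C_*+f,\qquad C_b=-f,\qquad C_{b+1}=\tilde C_{b+1}-f ,
\]
while $C_s=0$ for $a+1<s<b$ and $C_s=\tilde C_s$ for all other $s$. Note that
\[
C_a\wedge C_{a+1}=\tilde C_a\wedge C_{a+1},\qquad
C_{a+1}\wedge C_b=\tilde C_*\wedge C_b,\qquad
C_b\wedge C_{b+1}=C_b\wedge\tilde C_{b+1}.
\]
Let $t$ be one of the $t_r$. By these relations only one factor containing $f$ remains in the exterior
product of the columns in $\Gamma_t$. Modulo terms without $f$, this product is $\pm f$ times the product of
the columns of $\tilde C$ in $\tilde\Gamma_{\tilde t}$. Consequently
\be\label{det}
\det(c,C_{\Gamma_t})=\pm\det(c,\tilde C_{\tilde\Gamma_{\tilde t}})
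\ee
for every vector $c$ in the hyperplane, with a sign depending only on $t$.

Next, $Y_r=\det(S_t,C_{\Gamma_t})$ with $t=t_r$ and $S_t=\sum_{s=l+1}^tC_s\otimes Z_s$. Direct substitution gives
\[
S_a-\tilde S_{a-1}=C_a\otimes Z_a,\qquad
S_{a+1}-\tilde S_a=C_{a+1}\otimes Z_*,\qquad
S_b-\tilde S_*=-C_b\otimes Z_{b+1},
\]
and $S_t=\tilde S_t$ for $t>b$. The difference is always proportional to $C_t$, and $t\in\Gamma_t$ because
$k\ge2$. It therefore drops out of the determinant. By (\ref{det}),
\[
(e_r,Y_r)=\pm(\tilde e_r,\tilde Y_r)
\]
with a sign independent of $l$. Thus all $W_l$ and $V_{l,r}$ equal $\tilde W_l$ and $\tilde V_{l,r}$ up to one
common sign.

Since $W_l$ and $V_{l,r}$ are polynomial in $Z$, the residue of (\ref{rel}) is the relation (\ref{rel}) for the
shorter chain, with the same constants. This completes the induction.

As a first consequence, $P_{n,k}$ is nondegenerate. Indeed, in case (a) with $l=j_1-1$ we have
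$W_l=\ang{j_1j_2j_3j_4}\prod_r\Delta_{I_{t_r}}$, and $\av{W_l}_{P_{n,k}}\equiv0$ would contradict (\ref{alt}).
The other values of $t$ follow from the cyclic symmetry of the amplitude.

\section{Constraints on the spectral parameters}\label{sec-rig}

We now prove parts (i) and (ii) of the Theorem. If $K=n-3$ and $n\ge7$ we apply parity to the $\A_\nu$, which
gives $k=1$. In all other cases we apply the reflection. Put
\[
d=n-k-4 .
\]
Then $d\ge2$ for $n\ge7$, and $d=1$ for $n=6$.

\subsection{The limit}

The products $\rho_\nu M_\nu$ converge pointwise to $\pm P_{n,k}/\prod_i\ang{i-1\;i}$.
Hence $M_\nu$ is nondegenerate for large $\nu$, and (\ref{top}) and (\ref{id}) hold for it.
The identity (\ref{id}) contains no derivatives, so it holds for $\rho_\nu M_\nu$ too.

Suppose that the $u_i^\nu$ are not all equal for infinitely many $\nu$. The identity is linear in $u$ and
unchanged by a common shift. We may therefore subtract the mean from $u^\nu$ and normalize the result to
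unit length. Let $u$ be any limit point of these unit vectors. It satisfies (\ref{id}) with $M=P_{n,k}$ on an
open set, hence identically, as $P_{n,k}$ is rational. By (\ref{alt}),
\be
\sum_{l=2}^{j_1-1}(u_{l-k}-u_l)+(j_1-2)\,(u_{j_1}-u_{j_2}+u_{j_3}-u_{j_4})=0 .
\ee
In case (a) we have $(j_r)=(d+2,d+3,d+4,d+5)$, and in case (b) $(j_r)=(d+1,d+2,d+4,d+5)$.
For $d=1$ the second relation reads $0=0$. Subtracting it from the first and using cyclicity, we find for all $i$
\be\label{lin}
u_{i-k}-u_i+u_{i+1}-u_{i+2}+u_{i+3}-u_{i+4}=(d-1)(u_i-2u_{i+1}+u_{i+2}) .
\ee

For $n=6$ this says that every limit point has vanishing alternating sum. Moreover (\ref{top}) and (\ref{uc})
give $h_i=w_i-w_{i-3}$, which in the original labelling is $h_i=v_{i+3}-v_i$. This proves (ii).

\subsection{Seven and more legs}

We show that for $d\ge2$ every $n$-periodic solution of (\ref{lin}) is constant. It suffices to consider
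$u_j=z^j$ with $z^n=1$, $z\ne1$. Put $x=z+z^{-1}$. Then (\ref{lin}) becomes
\[
z^{-k-1}=z^3-z^2+1+d\,(x-2).
\]
The left side has modulus one. For $\zeta=z^3-z^2+1$ we have
\[
|\zeta|^2-1=(x-2)(x^2+x-2),\qquad \zeta+\bar\zeta=x^3-x^2-3x+4 .
\]
Taking the squared modulus and dividing by $x-2\ne0$, we obtain $\phi(x)=0$, where
\begin{align*}
\phi(x)&=x^2+x-2+d\,(x^3-x^2-3x+4)+d^2(x-2)\\
&=d\,x^3-(d-1)x^2+(d-1)(d-2)x-(x+2)-2d(d-2).
\end{align*}
For $d\ge2$ and $-2\le x\le0$ all five terms in the last line are nonpositive, and the first and the fourth do
not vanish together. So $\phi$ has no root in $[-2,0]$.

Now $x$ is an algebraic integer. Its conjugates lie in $[-2,2)$ and are roots of $\phi$, so they all lie in
$(0,2)$. The norm of $x-1$ is then an integer of modulus less than one, which forces $x=1$.
But $\phi(1)=-d(d-1)\ne0$.

Thus a limit point $u$ would be constant, although it has zero mean and unit length. This contradiction shows
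that the $u_i^\nu$, and with them the $v_i^\nu$, are all equal for large $\nu$. Then $c_i^\nu=0$ by (\ref{top})
and $h_i^\nu=0$ by (\ref{uc}). This proves (i).

The argument also applies to a formal deformation $\A=\A_{n,K}+\epsilon\A_1+\dots$, with parameters of order
$\epsilon$, which is invariant modulo some power $\epsilon^N$. All steps of Sects.~\ref{sec-MT} and \ref{sec-id}
remain valid modulo $\epsilon^N$, since we divided only by components which are nonzero at $\epsilon=0$.
The lowest nonconstant coefficient of $u$ would then solve (\ref{lin}). Hence in case (i) there is no deformation
even to first order.

\section{The six-point amplitude}\label{sec-six}

It remains to prove (iii). We use the following result of \cite{FLS,BHLY}. The Grassmannian integral with the
cyclic minors raised to arbitrary complex powers, subject to $GL(K)$ invariance, is a Yangian invariant for every
closed contour. It equals a deformed MHV factor times the analogous integral in momentum twistors, see
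(16) and (17) of \cite{FLS}. For $n=6$, $K=3$, in our parametrization and the original labelling, it reads
\be\label{six}
\A(v)=\frac{\delta^4(p)\,\delta^8(q)}{\prod_i\ang{i\;i+1}^{1+v_{i+1}-v_{i+3}}}\;
\frac{1}{\ang{2345}}\oint_\gamma\frac{\mathrm{d}\tau}{2\pi i}\,
\prod_{i=2}^6C_i^{\alpha_i-1}\;\delta^{0|4}\Bigl(\sum_{i=1}^6C_i\chi_i\Bigr),
\ee
with $\alpha_i=v_{i+2}-v_{i+1}$, in agreement with (\ref{defM}), (\ref{uc}) and (\ref{top}).
Here $C_1=1$, $C_6=\tau$, and $C_2,\dots,C_5$ are the linear functions of $\tau$ fixed by $\sum_iC_iZ_i=0$.

For generic kinematics the zeros of $C_2,\dots,C_6$ are distinct. Let $\gamma$ be a positively oriented simple
closed curve which encloses the zeros of $C_2,C_4,C_6$ and not those of $C_3,C_5$. It can be kept fixed on
$\mathcal{U}$. Along $\gamma$ the integrand acquires the factor $\exp2\pi i(\alpha_2+\alpha_4+\alpha_6)$, and
\[
\alpha_2+\alpha_4+\alpha_6=\sum_i(-1)^iv_i .
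\]
On the hyperplane where this sum vanishes the contour is closed on the Riemann surface of the integrand, so
$\A(v)$ is a Yangian invariant. The contour is compact and avoids the branch points, so $\A(v)$ is entire in $v$
on this hyperplane. At $v=0$ the three residues give
\[
[1,3,4,5,6]+[1,2,3,5,6]+[1,2,3,4,5]=P_{6,1}.
\]
This proves (iii) and completes the proof of the Theorem.

Modulo a common shift of the $v_i$, the family (\ref{six}) has four parameters. The deformations obtained from
residues \cite{BBR,BHLY} form the two-parameter subfamilies $\alpha_2=\alpha_4=\alpha_6=0$ and
$\alpha_1=\alpha_3=\alpha_5=0$. In general the components of (\ref{six}) are Lauricella integrals of the kind
studied in \cite{FLS}. By (ii) no other contour, and no other construction, gives a fifth direction.

\section{Discussion}

We have determined how far the eigenvalue relation for tree amplitudes extends from the homogeneous to the
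inhomogeneous monodromy. The number of independent directions in the spectral parameters along which the
amplitude can be deformed is
\begin{center}
\begin{tabular}{l|c}
MHV and anti-MHV & $n-1$\\
six-point NMHV & $4$\\
all other tree amplitudes & $0$
\end{tabular}
\end{center}
The obstruction found in \cite{BBR} is therefore a property of the amplitudes and not of their BCFW
decomposition. In the rigid cases no contour of the deformed Grassmannian integral tends to the tree amplitude
when the deformation is switched off. The same is true for linear combinations of contours with coefficients
depending on the parameters, even singularly. A regularization of the whole S-matrix by spectral parameters thus
has to relax Yangian symmetry or the assumption of definite helicities already at tree level.

The latter assumption is a real restriction. In momentum twistor variables the deformed $\mathrm{R}$-invariants
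$[i,i+1,j,j+1,n]$ of \cite{CDK} all have the monodromy eigenvalue $u_1\cdots u_{n-1}(u_n-1)$. Their sum is an
eigenfunction which tends to $P_{n,1}$, but its terms carry different helicities. Nor does our result exclude
assembling the amplitude from several limits or residues taken along different directions in the parameters, as
suggested in \cite{FLS}.

Apart from the NMHV formula and the discrete symmetries, the only property of the amplitudes that we used is
factorization in two- and three-particle channels. It would be interesting to look for an analogue of
(\ref{id}) for the deformed invariants of ABJM theory \cite{BHLY}.

\end{document}
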